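\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1 (#2).}\ }
\allowdisplaybreaks

\title[Delaunay asymptotics for Hartree equations]{Delaunay asymptotics for critical Hartree equations with isolated singularities}
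\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of the critical Hartree equation with kernel $|x|^{\alpha-n}$ near an isolated singularity. For all $n\ge3$ and $0<\alpha<n$, with no assumption at the origin, either the singularity is removable or $u\simeq|x|^{-(n-2)/2}$, according as a Pohozaev invariant is zero or negative. If $0<\alpha\le2$, or if $\alpha\le n-4$ is an even integer, we classify the singular solutions in $\R^n\setminus\{0\}$: up to dilation they form a one-parameter family with periodic Emden--Fowler profiles. Every local singular solution then satisfies
\[
u(x)=u_*(x)\bigl(1+O(|x|^\varepsilon)\bigr)\qquad\text{as }x\to0
\]
for one of these solutions $u_*$. This proves a conjecture of Andrade, Feng, Piccione and Yang for these $\alpha$. For all other $\alpha$ we prove the existence part of the conjecture, and its asymptotic part when the Pohozaev invariant is small.
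\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge3$, $0<\alpha<n$ and $p=(n+\alpha)/(n-2)$. This paper concerns positive $C^2$ solutions of
\begin{equation}\tag{$\mathcal P_R$}\label{PR}
-\Delta u=\frac1p\Bigl(\int_{B_R}|x-y|^{\alpha-n}u(y)^p\ud y\Bigr)u^{p-1}\quad\text{in }B_R\setminus\{0\},
\end{equation}
where $0<R\le\infty$ and $B_\infty=\R^n$. Throughout,
\[
\beta=\frac{n-2}2,\qquad\lambda=\frac{n-\alpha}2,\qquad\nu=\frac{n+\alpha}2=p\beta,\qquad\delta=\lambda-\beta=1-\frac\alpha2,\qquad\mu=\beta(\beta+1).
\]

Andrade, Feng, Piccione and Yang \cite{AFPY} considered solutions that tend to $+\infty$ at the origin. They proved radial symmetry when $R=\infty$. When $R<\infty$, their main theorem gives
\begin{equation}\label{known}
u(x)\le C|x|^{-\beta},\qquad u(x)=\bar u(|x|)\bigl(1+O(|x|)\bigr)\qquad\text{as }x\to0,
\end{equation}
where $\bar u$ denotes the mean over spheres. This leaves $\bar u$ undetermined. They conjectured \cite[Conjecture~1.5]{AFPY} that
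\begin{enumerate}
\item[(C1)] $(\mathcal P_\infty)$ has a radial solution $u_*$ for which $|x|^\beta u_*$ is a smooth, nonconstant, periodic function of $\log|x|$;
\item[(C2)] if $R<\infty$ and $u(x)\to+\infty$ as $x\to0$, then $u=u_*(1+O(|x|^\varepsilon))$ for some $\varepsilon>0$ and some radial solution $u_*$ of $(\mathcal P_\infty)$ for which $|x|^\beta u_*$ is constant or periodic in $\log|x|$.
\end{enumerate}

Our first result complements \eqref{known} with the matching lower bound and removes the assumption at the origin. The Pohozaev invariant $P(u)$ is defined in \eqref{poh}.

\begin{theorem}[Dichotomy]\label{thm1}
Let $n\ge3$, $0<\alpha<n$, $R<\infty$, and let $u$ be a positive solution of \eqref{PR}. Then $P(u)\le0$. If $P(u)=0$, then $u$ extends to a positive $C^2$ solution in $B_R$. If $P(u)<0$, then
\[
C^{-1}|x|^{-\beta}\le u(x)\le C|x|^{-\beta}\quad\text{near the origin}.
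\]
\end{theorem}

For a normalizing constant $c_*$ and a kernel $K$ given in Section~\ref{sec:prelim}, the function
\begin{equation}\label{EF}
u_*(x)=c_*|x|^{-\beta}U(-\log|x|)
\end{equation}
solves $(\mathcal P_\infty)$ if and only if
\begin{equation}\tag{$\mathcal E$}\label{E}
-U''+\beta^2U=\mu VU^{p-1},\qquad V=K*U^p\qquad\text{on }\R.
\end{equation}
Let $\cM$ be the set of solutions of \eqref{E} with $0<\inf U\le\sup U<\infty$. It contains exactly one constant, $U_c$. The equation has a conserved energy $H$, defined in \eqref{H}, and we put $H_c=H(U_c)$. An \emph{orbit} is the set of translates of one solution. Our most complete results hold under the condition
\begin{equation}\tag{$\mathcal A$}\label{A}
0<\alpha\le2,\qquad\text{or}\qquad\alpha\text{ is an even integer and }\alpha\le n-4.
\end{equation}

\begin{theorem}[Classification]\label{thm2}
Let $n\ge3$ and $0<\alpha<n$. The positive solutions of $(\mathcal P_\infty)$ that are unbounded near the origin are exactly the functions \eqref{EF} with $U\in\cM$. Moreover:
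\begin{enumerate}
\item[(i)] $\cM$ contains a smooth nonconstant $T$-periodic function for every $T>2\pi/\xi_*$, where $\xi_*$ is the positive zero of \eqref{disp}.
\item[(ii)] If \eqref{A} holds, then $H(\cM)=[H_c,0)$. The level $H_c$ contains only $U_c$, and every other level is the orbit of one nonconstant periodic function.
\item[(iii)] For every $\alpha$ there is $h_0=h_0(n,\alpha)>0$ such that each level of $H$ in $(-h_0,0)$ is the orbit of one nonconstant periodic function.
\end{enumerate}
\end{theorem}

\begin{theorem}[Asymptotics]\label{thm3}
Let $n\ge3$, $0<\alpha<n$, $R<\infty$, and let $u$ be a positive solution of \eqref{PR} with a nonremovable singularity. Assume \eqref{A}, or else that $P(u)>-h_0$. Then there are $\varepsilon>0$ and a constant or periodic $U\in\cM$ with $H(U)=P(u)$ such that, with $u_*$ as in \eqref{EF},
\[
u(x)=u_*(x)\bigl(1+O(|x|^\varepsilon)\bigr)\qquad\text{as }x\to0.
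\]
\end{theorem}

Thus (C1) holds for all parameters, and (C2) holds under \eqref{A}. We do not prove (C2) in full: it remains open when \eqref{A} fails and $P(u)\le-h_0$.

To our knowledge, no classification of singular solutions was available for \eqref{PR}, except that for $\alpha=2$ equation \eqref{E} reduces to the Yamabe ODE. For the Hartree equation with a fractional Laplacian, radial symmetry and the existence of profiles with sufficiently large period are proved in \cite{AFPY2}, where classification is listed as open. Part~(i) of Theorem~\ref{thm2} uses the same minimization, which goes back to \cite{DDGW}.

For the Yamabe equation, the analogue of Theorem~\ref{thm3} is due to Caffarelli, Gidas and Spruck \cite{CGS} and Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. Our use of the Pohozaev invariant at small minima follows \cite{KMPS}. Global singular solutions were classified by Frank and K\"onig \cite{FK} for the biharmonic equation, and very recently by K\"onig \cite{Ko} for all integer orders and by Huang, Jiang, Zhou and Zhou \cite{HJZZ} for the critical Lane--Emden system. The boundary Yamabe equation was settled by Jin, Liao and Xiong \cite{JLX}, who also announce the fractional case, and by Bogo \cite{Bo}.

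The work closest to ours in method is \cite{JLX}. There, periodicity and uniqueness on each energy level are deduced from a two-dimensional space of Jacobi fields with a nondegenerate Wronskian. We take this scheme from \cite{JLX} and use it in Subsection~\ref{ss:class}.

The main new task is to prove two-dimensionality for the Hartree linearization, which has both a local and a nonlocal potential term. For $\alpha<2$ we test it against a weighted radial derivative, in the spirit of the monotonicity formula of Frank, Lenzmann and Silvestre \cite{FLS}. The nonlocal term has a sign because the Riesz kernel is a positive superposition of Bessel kernels. The local term has no sign. We control it by explicit bounds on $V/U$, which come from the fact that every profile lies above each bubble tangent to it. For even $\alpha\le n-4$ we rewrite the linearization as a cyclic feedback system and use the sign-change count of Mallet-Paret and Smith \cite{MS}. Sign changes are also the key tool in \cite{Ko}. For small energy, we show that profiles are chains of bubbles and compare the chains directly.

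Section~\ref{sec:prelim} sets up the equation on the cylinder, and Section~\ref{sec:dich} proves Theorem~\ref{thm1}. Section~\ref{sec:jacobi} contains the linear theory. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec:class} and~\ref{sec:conv}.

\section{Preliminaries}\label{sec:prelim}

We write $\partial=\mathrm d/\mathrm dt$, $A=\beta^2-\partial^2$ and $\sT_tU=U(t+\cdot)$. The symbol $(a)_j$ is the rising factorial, $\mathrm B$ is the Beta function, and $\mathrm d\theta$ is the uniform probability measure on $\mathbb S^{n-1}$. Convergence in $\cM$ means locally uniform convergence.

\subsection{Symmetry and the upper bound}

\begin{proposition}\label{prop:known}
Let $J=\pi^{n/2}\Gamma(\alpha/2)/\Gamma(\nu)$ and $c_*=2^{-\beta}(4p\mu/J)^{1/(2p-2)}$.
\begin{enumerate}
\item[(a)] Every positive solution of $(\mathcal P_\infty)$ in $C^2(\R^n)$ is, up to translation and scaling, $2^\beta c_*(1+|x|^2)^{-\beta}$. Also $|x|^{\alpha-n}*(1+|x|^2)^{-\nu}=J(1+|x|^2)^{-\lambda}$.
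\item[(b)] A positive solution of $(\mathcal P_\infty)$ that is unbounded near $0$ is radial.
\item[(c)] If $R<\infty$, every positive solution of \eqref{PR} lies in $L^p(B_R)$, solves the equation in $\mathcal D'(B_R)$, and satisfies \eqref{known}.
\end{enumerate}
\end{proposition}

\begin{proof}
These are Theorem~1.1 (with its proof) and Propositions~3.5, 4.1, 4.4 and~4.5 of \cite{AFPY}. There, (b) and \eqref{known} are stated under the hypothesis $u(x)\to+\infty$, which can be dropped as follows.

In Proposition~3.5 it serves only to find one point near $0$ where $u$ exceeds a bounded Kelvin transform, and unboundedness suffices for this.

In Propositions~4.4 and~4.5 it is used three times. In Claim~1 of Proposition~4.5 it gives $\inf u>0$ near $0$. In Step~B2.6 of Proposition~4.4 and in Claim~2 of Proposition~4.5 it keeps the solution above its Kelvin transform near the puncture when the radius slightly exceeds the critical one. Now a positive superharmonic function in a punctured ball is bounded below by its minimum on the boundary sphere. Applied to $u$, this gives the first statement. In the other two places, the difference between the solution and its Kelvin transform at the critical radius has already been shown to be positive and superharmonic near the puncture. It therefore has a positive lower bound there. The Kelvin transform is smooth near the puncture and depends uniformly continuously on the radius, so the difference stays positive for nearby radii.
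\end{proof}

\subsection{The equation on the cylinder}
Let $c_0=2^{1-\alpha}/\mathrm B(n/2,\alpha/2)$ and
\[
\mathsf k(t,\theta,\theta')=c_0(2\cosh t-2\theta\cdot\theta')^{-\lambda},\qquad K(t)=\int\mathsf k(t,\theta,\theta')\ud\theta'.
\]
Polar coordinates turn $(\mathcal P_\infty)$ and \eqref{EF} into \eqref{E}. By Proposition~\ref{prop:known}(a),
\begin{equation}\label{bubble}
K*\sech^\nu=\sech^\lambda,\qquad\text{and}\qquad U_b:=\sech^\beta\ \text{ solves \eqref{E}}.
\end{equation}
We have $K=K_0$, where for $l=0,1,2$ and a constant $C>0$ independent of $l$,
\begin{equation}\label{Kl}
K_l(t)=c_0\sum_{j\ge0}\frac{(\lambda)_{l+j}(\delta)_j}{(n/2)_{l+j}\,j!}e^{-(\lambda+l+2j)|t|},\qquad
\widehat K_l(\xi)=C\left|\frac{\Gamma((\lambda+l+i\xi)/2)}{\Gamma((\nu+l+i\xi)/2)}\right|^2.
\end{equation}
These are the classical formulas, in dimension $n+2l$, for the spherical mean of the Riesz kernel and for the Riesz potential of a power of $|x|$. The kernel $K$ is even, and $K$ and $\widehat K$ decrease on $(0,\infty)$. Also $K\simeq|K'|\simeq e^{-\lambda|t|}$ for $|t|\ge1$, and $e^{\gamma|t|}(K+|tK'|)\in L^1$ for $\gamma<\lambda$.

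Suppose that $Y>0$ and $AY=\mathsf cY$ on $(t_1,\infty)$, with $\mathsf c\ge0$. Then $\zeta=Y'/Y$ solves $\zeta'=\beta^2-\mathsf c-\zeta^2$ without blowing up. Hence
\begin{equation}\label{riccati}
-\beta\le Y'/Y\le\beta\coth\beta(t-t_1),\qquad\int_t^{t+1}\mathsf c\le C\quad\text{for }t\ge t_1+1.
\end{equation}
For a positive solution of \eqref{E} this gives $|U'|\le\beta U$, then $V\ge C^{-1}U^p$, and then $U\le C(n,\alpha)$. Inverting $A$, we obtain
\begin{equation}\label{Upm}
U_\pm:=\beta U\pm U'=\mu\int_0^\infty e^{-\beta s}(VU^{p-1})(\cdot\pm s)\ud s>0.
\end{equation}
So every sequence of positive solutions has a subsequence converging in $C^2_\loc$ to zero or to a positive solution. Elements of $\cM$ are smooth, with bounded derivatives of all orders.

\subsection{Energy and linearization}
Define
\begin{gather}
\cB(f,g)=f(0)(K*g)(0)+\iint_{s<0<s'}K'(s'-s)f(s)g(s')\ud s\ud s',\notag\\
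H(Y)=\tfrac12Y'(0)^2-\tfrac12\beta^2Y(0)^2+\tfrac\mu p\cB(Y^p,Y^p).\label{H}
\end{gather}
The integrals converge absolutely when $f,g=O(e^{\gamma|t|})$ with $\gamma<\lambda$. Put $\cF(Y)=AY-\mu(K*Y^p)Y^{p-1}$. The $t$-derivative of the double integral in $\cB(\sT_tf,\sT_tf)$ is
\begin{equation}\label{dB}
f(t)\int_0^\infty K'(s)\bigl(f(t+s)-f(t-s)\bigr)\ud s=-f(t)(K*f)'(t).
\end{equation}
Therefore, if $Y,1/Y,Y',Y''$ are bounded,
\begin{equation}\label{dH}
\partial_tH(\sT_tY)=-Y'(t)\,\cF(Y)(t).
\end{equation}
The same computation shows that $H$ is constant on the orbit of every positive solution.

Given two such functions $U_0,U_1$, let $V_i=K*U_i^p$ and $(U_s,V_s)=(1-s)(U_0,V_0)+s(U_1,V_1)$. Then $\cF(U_1)-\cF(U_0)=\cL(U_1-U_0)$, where $\cL$ is the symmetric operator
\begin{equation}\label{L}
\cL w=Aw-Maw-p\mu\,b\,K*(bw),\qquad a=\int_0^1V_sU_s^{p-2}\ud s,\qquad b=\int_0^1U_s^{p-1}\ud s,
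\end{equation}
and $M=\mu(p-1)=(2-\delta)n/2$. For $U_0=U_1=U$ this is the linearization $\cL_U$. Linearizing \eqref{dH} at $U\in\cM$ gives
\begin{equation}\label{dHlin}
\partial_t\bigl[H'(\sT_tU)\sT_tw\bigr]=-U'\cL_Uw,
\end{equation}
first for compactly supported $w$, and then whenever $w,w',w''=O(e^{\gamma|t|})$ with $\gamma<\lambda$.

A nonconstant periodic $U\in\cM$ is called \emph{nondegenerate} if, for some $\varepsilon\in(0,\lambda)$, every $w=O(e^{\varepsilon|t|})$ with $\cL_Uw=0$ and $H'(U)w=0$ is a multiple of $U'$.

The symbol of $\cL_{U_c}$ is
\begin{equation}\label{disp}
\Sigma(\xi)=\xi^2-(p-2)\beta^2-p\beta^2\widehat K(\xi)/\widehat K(0).
\end{equation}
It increases on $[0,\infty)$ from a negative value to $+\infty$, so it has exactly one positive zero $\xi_*$. Since $\cB(1,g)+\cB(g,1)=\widehat K(0)g(0)$, we can write
\begin{equation}\label{Hexp}
H(Y)-H_c=\tfrac12Y'(0)^2+\mathcal G(Y(0))-\mathcal G(U_c)+\tfrac\mu p\cB(Y^p-U_c^p,Y^p-U_c^p),
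\end{equation}
where $\mathcal G(s)=-\frac12\beta^2s^2+\frac\mu p\widehat K(0)U_c^ps^p$ and $\mathcal G'(U_c)=0$. The quadratic part of \eqref{Hexp} is
\[
Q(w)=\tfrac12w'(0)^2+\tfrac12(p-2)\beta^2w(0)^2+p\beta^2\cB(w,w)/\widehat K(0).
\]
For $w=\cos(\xi t+\varphi)$, integration by parts gives $4\cB(w,w)=(1+\cos2\varphi)\widehat K(\xi)-\xi\widehat K'(\xi)$. Using $\Sigma(\xi_*)=0$, we find
\begin{equation}\label{Q}
Q\bigl(\cos(\xi_*t+\varphi)\bigr)=Q_*:=\tfrac12\xi_*^2-\tfrac14p\beta^2\xi_*\widehat K'(\xi_*)/\widehat K(0)>0.
\end{equation}

\section{Removability and the lower bound}\label{sec:dich}

We first show that the potential is small where the solution is small. This needs an argument when $p\le2$.

\begin{lemma}\label{lem:small}
For $C_0,\varepsilon>0$ there are $\varepsilon',\ell'>0$ with the following property. Let $g\ge0$ on $\R$, and suppose that on $(t_1,\infty)$
\[
Y>0,\quad AY=\mathsf cY,\quad g\le C_0Y^p,\quad K*g\le C_0,\quad C_0^{-1}\mathsf c\le(K*g)Y^{p-2}\le C_0\mathsf c.
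\]
Then $\mathsf c(t)\le\varepsilon$ whenever $t\ge t_1+\ell'$ and $Y(t)\le\varepsilon'$.
\end{lemma}

\begin{proof}
The case $p>2$ is immediate. Let $p\le2$, so that $(2-p)\beta=\lambda-2\ge0$. Take $\ell\ge1$ and $t\ge t_1+\ell+3$. Write $(K*g)(t)=I_0+I_++I_-$, where $I_\pm$ is the integral over $\pm(s-t)>\ell+2$. By \eqref{riccati}, $I_0\le C_\ell Y(t)^p$. For $\pm(t'-t)\in[\ell,\ell+1]$ we have
\[
(K*g)(t')\ge C^{-1}e^{\lambda\ell}I_\pm,\qquad Y(t')^{p-2}\ge C^{-1}e^{-(\lambda-2)\ell}Y(t)^{p-2}.
\]
Multiply these and integrate in $t'$. The bound on $\int\mathsf c$ in \eqref{riccati} gives $I_\pm Y(t)^{p-2}\le Ce^{-2\ell}$. Hence $\mathsf c(t)\le Ce^{-2\ell}+C_\ell Y(t)^{2p-2}$. Choose first $\ell$ and then $\varepsilon'$.
\end{proof}

Let $u$ solve \eqref{PR} with $R<\infty$. After scaling, $R=1$. Put $W(t,\theta)=c_*^{-1}e^{-\beta t}u(e^{-t}\theta)$ for $t>0$, and $W=0$ for $t\le0$. For $t>0$,
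\[
-W_{tt}-\Delta_\theta W+\beta^2W=\mu ZW^{p-1},\qquad Z(t,\theta)=\iint\mathsf k(t-s,\theta,\theta')W(s,\theta')^p\ud s\ud\theta'.
\]
Define
\begin{equation}\label{poh}
\begin{aligned}
P(u)={}&\int\Bigl(\tfrac12W_t^2-\tfrac12|\nabla_\theta W|^2-\tfrac12\beta^2W^2+\tfrac\mu pZW^p\Bigr)(t,\theta)\ud\theta\\
&+\tfrac\mu p\iint_{s<t<s'}\iint\partial_t\mathsf k(s'-s,\theta,\theta')W(s,\theta)^pW(s',\theta')^p\ud\theta\ud\theta'\ud s\ud s'.
\end{aligned}
\end{equation}
By the equation, the first line has derivative $\frac\mu p\int Z_tW^p\ud\theta$. By the symmetry of $\mathsf k$ in $\theta,\theta'$ and the computation \eqref{dB}, the second line has the opposite derivative. So $P(u)$ does not depend on $t>0$. Note that the second line is negative.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $Y=\int W\ud\theta$ and $g=\int W^p\ud\theta$. By Proposition~\ref{prop:known}(c), $g\in L^1_\loc(\R)$, $W$ is bounded for $t\ge1$, and $W=Y(1+O(e^{-t}))$. In the integral defining $Z$ we have $\mathsf k=K(1+O(e^{-t/2}))$ for $s\le t/2$, and $W^p=g(1+O(e^{-t/2}))$ for $s\ge t/2$. Hence
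\begin{equation}\label{avg}
Z=(K*g)\bigl(1+O(e^{-t/2})\bigr),\qquad AY=\mu(K*g)Y^{p-1}\bigl(1+O(e^{-t/2})\bigr),
\end{equation}
and Lemma~\ref{lem:small} applies to $Y$.

\step1{The case $\liminf Y>0$}
A sequence of translates of $W$ converges in $C^1_\loc$ to some $U\in\cM$, and $H(U)=P(u)$ by dominated convergence. Passing to a further limit of translates, we may assume that $U(0)=\min U$. With $f=U^p$ we then have $2f(s)f(s')\ge f(0)(f(s)+f(s'))$, so $\cB(f,f)\le\frac12f(0)V(0)$. Also $\mu f(0)V(0)\le\beta^2U(0)^2$, because $U''(0)\ge0$. Thus
\[
P(u)=H(U)\le-\tfrac12\beta^2(1-1/p)U(0)^2<0.
\]
The two-sided bound is clear in this case.

\step2{The case $\liminf Y=0$}
Take $t_j\to\infty$ with $Y(t_j)\to0$. By \eqref{riccati} and elliptic estimates, $W(t_j+\cdot,\cdot)\to0$ in $C^1_\loc$. Hence $P(u)=0$.

Suppose that $\limsup Y>0$. Then the $t_j$ can be taken to be local minima of $Y$. By \eqref{riccati}, \eqref{avg} and Lemma~\ref{lem:small}, a subsequence of $W(t_j+\cdot,\cdot)/Y(t_j)$ converges in $C^1_\loc$. The limit is independent of $\theta$ and has zero derivative at $t=0$. The lemma also gives $ZW^p=o(Y^2)$ at $t_j$. Dropping the second line of \eqref{poh}, we get $P(u)\le-(\frac12\beta^2+o(1))Y(t_j)^2<0$, a contradiction.

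So $Y\to0$. For each small $\varepsilon>0$, Lemma~\ref{lem:small} gives $Y''\ge(\beta-\varepsilon)^2Y$ for large $t$, and therefore $u\le C_\varepsilon|x|^{-\varepsilon}$. The right side of \eqref{PR} thus lies in every $L^q$, $q<\infty$, near $0$. The equation holds in $\mathcal D'(B_1)$, so $u$ is $C^1$ near $0$, and it is positive there by superharmonicity. Schauder theory gives $u\in C^2$.
\end{proof}

\begin{proposition}\label{prop:M}
A positive solution of \eqref{E} is either a translate of $U_b$, and then $H=0$, or an element of $\cM$, and then $H<0$. For $h<0$ the set $\{U\in\cM:H(U)\le h\}$ is compact, and its elements have a common positive lower bound.
\end{proposition}

\begin{proof}
The two steps above apply to $U$ at each end of $\R$, with $H(U)$ in place of $P(u)$. If $H(U)=0$, the singularity of \eqref{EF} is removable and Proposition~\ref{prop:known}(a) applies. Otherwise $H(U)<0$ and $\liminf U>0$ at both ends. The last assertion follows because $H$ is continuous under limits of translates of solutions, and $H(0)=0$.
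\end{proof}

Together with Proposition~\ref{prop:known}(b), this proves the first assertion of Theorem~\ref{thm2}.

\section{Jacobi fields}\label{sec:jacobi}

For $\gamma>0$ let $\cX^k_{\pm\gamma}=(\cosh\gamma t)^{\pm1}H^k(\R)$. This section proves the following result.

\begin{proposition}\label{prop:key}
Assume \eqref{A} and let $U\in\cM$. There is $\gamma\in(0,\lambda)$ with the following properties.
\begin{enumerate}
\item[(a)] The space $\cN_U=\{w\in\cX^2_\gamma:\cL_Uw=0\}$ has dimension two. If $U\ne U_c$, the kernel of $H'(U)$ in $\cN_U$ is $\R U'$.
\item[(b)] Let $U_j\ne\widetilde U_j$ in $\cM$ both converge to $U$. Along a subsequence there are $\varepsilon_j>0$ such that $|U_j-\widetilde U_j|\le C\varepsilon_je^{\gamma|t|}$ and $(U_j-\widetilde U_j)/\varepsilon_j$ converges in $C^1_\loc$ to a nonzero element of $\cN_U$.
\end{enumerate}
\end{proposition}

In Subsections~\ref{ss:apriori}--\ref{ss:dim} we assume $0<\alpha<2$. Then $0<\delta<1$, and all coefficients in \eqref{Kl} are positive.

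\subsection{Pointwise estimates}\label{ss:apriori}
For $U\in\cM$ set
\[
\rho=U^{1/\beta},\quad y=\frac{U'}{\beta U},\quad X=1-y^2,\quad\vartheta=\frac{1+y}2,\quad\eta=U^{p-1}=\rho^{2-\delta},\quad\tau=\frac VU.
\]
By \eqref{Upm}, $\sup|y|<1$. When bounding a supremum over $\R$ below, we may assume that it is attained, after replacing $U$ by a limit of translates.

\begin{lemma}\label{lem:concave}
Every $U\in\cM$ satisfies $-y'\le X$.
\end{lemma}

\begin{proof}
For a function $g>0$ with an assigned weight $\kappa$ such that $|g'|<\kappa g$, put
\[
y_g=\frac{g'}{\kappa g},\qquad q_g=\frac{-y_g'}{1-y_g^2},\qquad g_\pm=\kappa g\pm g',\qquad S[g]=(\kappa^2-\partial^2)g=2(\kappa+q_g)\frac{g_+g_-}{g_++g_-}.
\]
Give $U$, $f=U^p$, $V$ and $G=VU^{p-1}$ the weights $\beta$, $\nu$, $\lambda$ and $\beta+2$. Then $q_f=q_U$. Suppose that $\bar q=\sup q_U>1$, and let
\[
P_\pm[g]=2(\kappa+\bar q)g_\pm-S[g]=(\kappa+2\pm\partial)g_\pm+2(\bar q-1)g_\pm.
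\]
We have $P_+P_--S^2=4(\kappa+\bar q)(\bar q-q_g)g_+g_-$. In particular $P_+[f]P_-[f]\ge S[f]^2$. The formula for $S$ also gives $P_\pm[f]\ge0$. The symbols in \eqref{Kl} yield
\[
V_\pm=(e^{\mp t}K_1)*f_\pm,\qquad(\lambda+2\pm\partial)V_\pm=(e^{\mp2t}K_2)*(\nu+2\pm\partial)f_\pm,\qquad S[V]=K_2*S[f].
\]
The first identity shows that $|V'|<\lambda V$. Since $\lambda<n/2$, the series in \eqref{Kl} give $K_2\le e^{-|t|}K_1$. Hence $P_\pm[V]\ge(e^{\mp2t}K_2)*P_\pm[f]$. By the Cauchy--Schwarz inequality, $P_+[V]P_-[V]\ge S[V]^2$, that is, $q_V\le\bar q$. The function $y_G$ is a fixed convex combination of $y_V$ and $y$, and $1-y^2$ is concave. Therefore $q_G\le\bar q$.

On the other hand, \eqref{E} reads $\mu G=\beta(\beta+q_U)XU$. Its logarithmic derivative is
\[
(\beta+2)y_G=(\beta+2q_U)y+q_U'/(\beta+q_U).
\]
At a maximum of $q_U$ we get $|y_G|\ge|y|$ and, differentiating once more, $-(\beta+2)y_G'\ge(\beta+2\bar q)\bar qX$. Thus $q_G>\bar q$ there, a contradiction.
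\end{proof}

The first inequality below is the analogue of a sharp estimate in \cite{JLX}.

\begin{lemma}\label{lem:bounds}
Every $U\in\cM$ satisfies
\begin{equation}\label{b1}
\rho^2\le X,\qquad\eta\le\tau X^{1-\delta},\qquad\tau\le1+\frac\delta{2\mu}.
\end{equation}
If $n\le4$ and $\delta\le\frac14$, then also
\begin{equation}\label{b2}
e^{-14\delta/5}\rho^\delta\le\tau\le1+\delta/4.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:concave} says that $(1/\rho)''\le1/\rho$. Fix $t$ and let $f=U^p$. By comparison, $f\ge f_b:=f(t)X(t)^{-\nu/2}\sech^\nu(\cdot-t_0)$, where $\tanh(t_0-t)=y(t)$, with equality at $t$. For $\phi=f-f_b$ and $\kappa\ge\lambda$,
\[
(\lambda^2-\partial^2)(e^{-\kappa|\cdot|}*\phi)(t)=-(\kappa^2-\lambda^2)(e^{-\kappa|\cdot|}*\phi)(t)\le0.
\]
Summing over the series for $K$ and computing $K*f_b$ from \eqref{bubble}, we obtain
\begin{equation}\label{osc}
V\ge fX^{-\alpha/2},\qquad\lambda^2V-V''\le\lambda(\lambda+1)X^\delta f.
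\end{equation}
The first inequality is $\eta\le\tau X^{1-\delta}$. The equation and Lemma~\ref{lem:concave} give $\mu\tau\eta=\beta^2X-\beta y'\le\mu X$. Hence $\eta^2\le X^{2-\delta}$, which is $\rho^2\le X$.

At a maximum of $\tau$ we have $V''/V\le U''/U$, so \eqref{osc} gives $\tau(\lambda^2-\beta^2+\mu\tau\eta)\le\lambda(\lambda+1)\eta$. If $\tau\ge1$ there, then $\eta\le1$ implies $\mu\tau^2\le\beta^2+\lambda=\mu+\delta$. This proves \eqref{b1}.

Now let $n\le4$ and $\delta\le\frac14$. Put $\Lambda=V/\rho^\lambda=\tau\rho^{-\delta}$ and $\Lambda_*=\sup\Lambda$. The equation reads $-y'=(\beta+1)\Lambda\rho^2-\beta X$. At a maximum of $\Lambda$, \eqref{osc} therefore gives
\[
\Lambda\bigl(\delta X+(\beta+1)\Lambda\rho^2\bigr)\le(\lambda+1)X^\delta\rho^{2-2\delta}.
\]
By the weighted arithmetic-geometric mean inequality, $\Lambda_*^{2-\delta}\le(\lambda+1)\bigl(\frac{1-\delta}{\beta+1}\bigr)^{1-\delta}$. Since $(1-\delta)\log(1-\delta)\le-\delta+\frac23\delta^2$, it follows that
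\[
(2-\delta)\log\Lambda_*\le\delta\Bigl(\frac2n+\log\frac n2-\frac56\Bigr).
\]
Thus $\log\Lambda_*\le0.14\,\delta$ for $n=3$ and $\log\Lambda_*\le0.21\,\delta$ for $n=4$. This gives the upper bound in \eqref{b2}.

For the lower bound, the equation and $\rho^2\le4\vartheta(1-\vartheta)$ give
\[
(\lambda-\partial)(\vartheta U)^{\lambda/\beta}=\frac{\lambda n}{4\beta}\Lambda(\vartheta^{1/\beta}\rho^2)^\delta f\le\frac{\lambda n}{4\beta}\Lambda_*\omega_n^\delta f,\qquad\omega_3=\frac{27}{64},\quad\omega_4=\frac{16}{27}.
\]
Integrate this against $e^{-\lambda(s-t)}$ over $s>t$ and add the reflected inequality. Since $K\ge c_0e^{-\lambda|t|}$ and $\vartheta^{\lambda/\beta}+(1-\vartheta)^{\lambda/\beta}\ge2^{-\delta/\beta}$, we get
\[
\Lambda\ge\frac{4c_0}n\cdot\frac{2^{-\delta/\beta}}{(1+\delta/\beta)\Lambda_*\omega_n^\delta}.
\]
Moreover
\[
\frac{n4^\delta}{4c_0}=\int_0^1(1-s^{2/n})^{-\delta}\ud s\le\int_0^1(1-s^{1/2})^{-\delta}\ud s=\frac1{(1-\delta)(1-\delta/2)}.
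\]
The logarithmic derivative of $\frac{1+2\delta}{(1-\delta)(1-\delta/2)}$ is convex and is at most $\frac72$ at $\delta=0$ and $\delta=\frac14$. Hence this function is at most $e^{7\delta/2}$. Finally, $2^{2-1/\beta}/\omega_n$ equals $\frac{64}{27}>e^{0.86}$ for $n=3$ and $\frac{27}8>e^{1.2}$ for $n=4$. In both cases $\log\Lambda\ge-2.8\,\delta$.
\end{proof}

\subsection{A weighted estimate}
Let $\mathcal C$ be the set of numerical triples $(U,U',V)$ with $U>0$ that satisfy the conclusions of Lemma~\ref{lem:bounds}. This set is convex. Indeed, the first two inequalities in \eqref{b1} can be written as
\[
\beta U^{1+1/\beta}\le(U_+U_-)^{1/2},\qquad(\beta^\alpha U^{p+\alpha})^{\frac1{1+\alpha}}\le\bigl(V(U_+U_-)^{\alpha/2}\bigr)^{\frac1{1+\alpha}},
\]
with convex left sides and concave right sides. The others have the form $V\le CU$ or $V\ge CU^{1+\delta/\beta}$. Set
\[
\gamma=\beta+\frac\delta2\in(\beta,\lambda),\qquad\kappa=\gamma+\beta+\frac{2-\delta}2y,\qquad
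(c,\sigma)=\begin{cases}(0,1),&n\ge5,\\(1,0),&n\le4,\ \delta>\frac14,\\(e^{-\delta},0),&n\le4,\ \delta\le\frac14.\end{cases}
\]

\begin{lemma}\label{lem:form}
At every point of $\mathcal C$, the following form in $(\xi_1,\xi_2)$ is positive definite:
\[
(\kappa\eta-\sigma\eta^2)\xi_1^2+M(\tau-c)\eta\,\xi_1\xi_2+\bigl(\sigma\gamma\delta+\tfrac12Mc\delta+\sigma M\tau\eta\bigr)\xi_2^2.
\]
\end{lemma}

\begin{proof}
\emph{Case $n\ge5$.} It suffices to show that $M\tau<4(\kappa-\eta)$. By \eqref{b1}, $M\tau\le n$ and
\[
\kappa-\eta\ge n-2+y-\sqrt{1-y^2}\ge n-2-\sqrt2>n/4.
\]

For $n\le4$ we need $M(\tau-c)^2\eta<2c\delta\kappa$. Let $k=2\vartheta+\delta(1-\vartheta)\in(\delta,2)$. Then $\kappa=n-3+k\ge nk/3$, so it suffices to prove
\begin{equation}\label{goal}
(\tau-c)^2\eta<\frac{4c\,\delta k}{3(2-\delta)}.
\end{equation}

\emph{Case $n\le4$, $\delta>\frac14$.} If $\tau\ge1$, the left side of \eqref{goal} is at most $\frac49\delta^2$ and the right side is at least $\frac23\delta^2$. If $\tau<1$, then by \eqref{b1}
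\[
(1-\tau)^2\eta\le(1-\tau)^2\tau X^{1-\delta}\le\tfrac4{27}\bigl(\delta+4(1-\delta)\vartheta(1-\vartheta)\bigr).
\]
The expression $\frac97k-\delta-4(1-\delta)\vartheta(1-\vartheta)$ is affine in $\delta$. It equals $3\vartheta^2-\frac34\vartheta+\frac1{14}>0$ at $\delta=\frac14$, and it is positive at $\delta=1$. Hence $(1-\tau)^2\eta<\frac4{21}k$, which implies \eqref{goal}.

\emph{Case $n\le4$, $\delta\le\frac14$.} Since $k\ge\sqrt{2\delta X}\ge\sqrt{2\delta}\,\rho$, it suffices to prove
\begin{equation}\label{goal2}
(\tau-c)^2\rho^{1-\delta}<\frac{4\sqrt2\,c}{3(2-\delta)}\delta^{3/2}.
\end{equation}
If $\tau\ge c$, the left side is at most $\frac{25}{16}\delta^2\le\frac{25}{32}\delta^{3/2}$ by \eqref{b2}, while the right side exceeds $0.83\,\delta^{3/2}$. If $\tau=c\zeta$ with $\zeta<1$, then $\rho^\delta\le e^{9\delta/5}\zeta$ by \eqref{b2}. The function $(1-\zeta)^2\zeta^{(1-\delta)/\delta}$ is largest at $\zeta=\frac{1-\delta}{1+\delta}\le e^{-2\delta}$. Hence
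\[
(\tau-c)^2\rho^{1-\delta}\le\frac{4\delta^2c^2}{(1+\delta)^2}e^{-(1-\delta)/5}\le\frac{4\delta^2c}{(1+\delta)^2}e^{-1/5}.
\]
Now $\sqrt\delta\,(2-\delta)\le(\delta+\frac14)(2-\delta)=\frac9{16}(1+\delta)^2-\frac1{16}(5\delta-1)^2$, and $27/(16\sqrt2)<1.2<e^{1/5}$. This gives \eqref{goal2}.
\end{proof}

For $U_0,U_1\in\cM$ let $\cL$ be as in \eqref{L}. Put $\cL^{(\varsigma)}=(1-\varsigma)A+\varsigma\cL$ for $0\le\varsigma\le1$.

\begin{proposition}\label{prop:gap}
For either sign, $\cL^{(\varsigma)}:e^{\pm\gamma t}H^2\to e^{\pm\gamma t}L^2$ is invertible. The norm of the inverse is bounded in terms of $n$, $\alpha$ and a positive lower bound for $U_0,U_1$.
\end{proposition}

\begin{proof}
By reflection we may take the plus sign. Let $w=e^{\gamma t}\phi$ with $\phi\in C_c^\infty$, and let $D=\phi'+\frac\delta2\phi=e^{-\gamma t}(w'-\beta w)$. Then
\[
-e^{-\gamma t}Aw=D'+(\gamma+\beta)D,\qquad\int\phi D=\frac\delta2\int\phi^2,\qquad\int D^2=\int\Bigl(\phi'^2+\frac{\delta^2}4\phi^2\Bigr).
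\]
Integrating by parts and subtracting $Mc\int(\phi D-\frac\delta2\phi^2)=0$, we obtain
\begin{equation}\label{identity}
-\int e^{-\gamma t}(\cL w)\Bigl(\frac Db+\sigma\phi\Bigr)=I_0+p\mu(I_1+\sigma I_2),
\end{equation}
where
\begin{gather*}
I_0=\int\Bigl[\Bigl((\gamma+\beta)b+\frac{b'}2-\sigma b^2\Bigr)\frac{D^2}{b^2}+M(a-cb)\frac Db\phi+\bigl(\sigma\gamma\delta+\tfrac12Mc\delta+\sigma Ma\bigr)\phi^2\Bigr],\\
I_1=\int e^{-2\gamma t}(w'-\beta w)\,K*(bw),\qquad I_2=\int e^{-2\gamma t}\,bw\,K*(bw).
\end{gather*}

The triples $(U_s,U_s',V_s)$ lie in a compact subset of $\mathcal C$. The averages over $s\in[0,1]$ of $\eta$, $\tau\eta$ and $\kappa\eta$ are $b$, $a$ and $(\gamma+\beta)b+b'/2$. The average of $\eta^2$ is at least $b^2$. So Lemma~\ref{lem:form} gives $I_0\ge C^{-1}\|\phi\|_{H^1}^2$.

Next, $I_2\ge0$. Indeed, the even part of $e^{-\gamma t}K$ is a positive combination of decaying exponentials of $|t|$, so its Fourier transform is positive.

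To treat $I_1$, let $r=e^t$ and regard $h=r^{-\nu}bw$ as a radial function on $\R^n$. Put $\omega=r^{2-\delta}/b$, so that $\omega h=r^{-\beta}w$. Since $|b'|\le(2-\delta)b$, we have $0\le r\omega_r\le4\omega\le(2n-2)\omega$. Up to a positive constant, $r^{-\lambda}K*(bw)$ equals
\[
(-\Delta)^{-\alpha/2}h=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\psi_m\,m^{-\alpha/2}\ud m,\qquad\psi_m=(m-\Delta)^{-1}h.
\]
As $2\gamma=\beta+\lambda$, the integral $I_1$ is a positive superposition of the following integrals, with $\psi=\psi_m$:
\begin{align*}
\int_0^\infty\psi\,(\omega h)_r\ud r&=\int_0^\infty\omega\Bigl(\psi_{rr}+\frac{n-1}r\psi_r-m\psi\Bigr)\psi_r\ud r\\
&=\int_0^\infty\Bigl[\Bigl(\frac{n-1}r\omega-\frac{\omega_r}2\Bigr)\psi_r^2+\frac m2\omega_r\psi^2\Bigr]\ud r\ge0.
\end{align*}
There are no boundary terms, because $\omega\simeq r^{2-\delta}$, while $\psi$ is smooth and decays exponentially.

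Thus the left side of \eqref{identity} is at least $C^{-1}\|\phi\|_{H^1}^2$. With $A$ in place of $\cL$, it equals the $D^2$ term of $I_0$ plus $\sigma\gamma\delta\int\phi^2$, so it has the same lower bound. By linearity so does the expression for $\cL^{(\varsigma)}$. Hence $\|\phi\|_{H^1}\le C\|e^{-\gamma t}\cL^{(\varsigma)}w\|_{L^2}$, and the equation upgrades $H^1$ to $H^2$. Since $\gamma\ne\beta$, the operator $A$ is invertible between the stated spaces. The method of continuity completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key} for $0<\alpha<2$}\label{ss:dim}
Fix $\gamma'\in(\gamma,\lambda)$ and a smooth function $\chi$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. If $\chi(s)\ne\chi(t)$, then $|s|+|t|\le|s-t|+2$. Hence the commutator $[\cL^{(\varsigma)},\chi]$ is bounded from $\cX^1_{\gamma'}$ to $\cX^0_{-\gamma'}$. Applying Proposition~\ref{prop:gap} to $\chi w$ and $(1-\chi)w$, we get
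\begin{equation}\label{fred}
\|w\|_{\cX^2_\gamma}\le C\bigl(\|\cL^{(\varsigma)}w\|_{\cX^0_\gamma}+\|w\|_{\cX^1_{\gamma'}}\bigr).
\end{equation}
The embedding $\cX^2_\gamma\subset\cX^1_{\gamma'}$ is compact, so $\cL^{(\varsigma)}:\cX^2_\gamma\to\cX^0_\gamma$ has finite-dimensional kernel. It is onto, by Proposition~\ref{prop:gap} applied to the two parts of $F=\chi F+(1-\chi)F$. Its index does not depend on $\varsigma$, and for $\varsigma=0$ its kernel is spanned by $e^{\pm\beta t}$. Hence $\dim\cN_U=2$.

Consider the antisymmetric form $\Omega(w_1,w_2)=\int w_1[\cL_U,\chi]w_2=\int w_1\cL_U(\chi w_2)$ on $\cN_U$. Suppose that $\Omega(\cdot,w)=0$. Then $\cL_U(\chi w)\in\cX^0_{-\gamma}$ annihilates $\cN_U$. By the closed range theorem and the symmetry of $\cL_U$, there is $v\in\cX^0_{-\gamma}$ with $\cL_Uv=\cL_U(\chi w)$. The equation gives $v\in\cX^2_{-\gamma}$. Injectivity on $e^{\gamma t}H^2$ gives $\chi w=v$. So $w=v+(1-\chi)w\in e^{-\gamma t}H^2$, and $w=0$. Thus $\Omega$ is nondegenerate.

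Now integrate \eqref{dHlin} for $\chi w$, with $w\in\cN_U$. Since $\gamma<\lambda$, the bracket tends to $0$ as $t\to-\infty$ and to the constant $H'(U)w$ as $t\to+\infty$. Hence $H'(U)w=-\Omega(U',w)$, and (a) follows.

For (b), let $\varepsilon_j=\|U_j-\widetilde U_j\|_{\cX^2_\gamma}$. By Proposition~\ref{prop:M}, the constant in \eqref{fred} is uniform for the pairs $(U_j,\widetilde U_j)$. A subsequence of the normalized differences converges weakly in $\cX^2_\gamma$, and strongly in $\cX^1_{\gamma'}$ and $C^1_\loc$, to an element of $\cN_U$. The limit is nonzero by \eqref{fred}. The pointwise bound is the Sobolev embedding. \qed

\subsection{Proof of Proposition~\ref{prop:key} for even $\alpha$}
In Steps 1--4, $\alpha=2m\le n-4$, so that $p\le2$. We put $k=m+1$.

\step1{A Hamiltonian cyclic system}
By \eqref{Kl}, $K=\sum_{j<m}c_je^{-\lambda_j|t|}$ with $\lambda_j=\lambda+2j$ and $c_j\ne0$, and $\widehat K=C/\prod_{j<m}(\lambda_j^2+\xi^2)$ with $C>0$. In the variables $U$, $U'$ and $V_j^\pm=\int_0^\infty e^{-\lambda_js}U^p(\cdot\pm s)\ud s$, equation \eqref{E} is a Hamiltonian system in $\R^{2k}$. Its symplectic form is $\mathrm dU\wedge\mathrm dU'+\frac\mu p\sum c_j\,\mathrm dV_j^-\wedge\mathrm dV_j^+$, and its Hamiltonian is
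\[
H=\tfrac12U'^2-\tfrac12\beta^2U^2+\tfrac\mu p\sum c_j\bigl((V_j^++V_j^-)U^p-\lambda_jV_j^+V_j^-\bigr).
\]
The difference of $U_0,U_1\in\cM$ solves the linear Hamiltonian system
\[
(A-Ma)w=\mu bz,\qquad(z_j^\pm)'=\pm(\lambda_jz_j^\pm-pbw),\qquad z=\sum c_j(z_j^++z_j^-).
\]
Since $K\in C^{2m-2}$, we have $z^{(i)}=\sum c_j\lambda_j^i(z_j^++(-1)^iz_j^-)$ for $i<2m$. This is an invertible change of variables, and $\prod(\lambda_j^2-\partial^2)z=Cp\,bw$.

Because $p\le2$ and $U_s\ge\max\{sU_1,(1-s)U_0\}$,
\[
Ma\le\frac{p-1}p\Bigl(\frac{AU_0}{U_0}+\frac{AU_1}{U_1}\Bigr)\le\frac12\Bigl(\frac{AU_0}{U_0}+\frac{AU_1}{U_1}\Bigr)\le\frac{A\sqrt{U_0U_1}}{\sqrt{U_0U_1}}.
\]
Thus $A-Ma$ has a positive supersolution on $\R$, and hence a positive solution. The logarithmic derivative $g$ of this solution is a global solution of a Riccati equation with bounded coefficients, so $g$ and $g'$ are bounded. We have $A-Ma=-(\partial+g)(\partial-g)$. Set $x_1=w$, $x_2=w'-gw$ and $x_3=-z$. Obtain $x_4,\dots,x_{2k}$ by applying the factors $\partial\pm\lambda_j$ one at a time. The system becomes
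\begin{equation}\label{cyc}
x_i'=e_ix_i+d_ix_{i+1},\qquad x_{i+2k}=(-1)^kx_i,
\end{equation}
with bounded Lipschitz coefficients and $\inf d_i>0$. Limits of translates of such systems are Hamiltonian systems of the same form.

\step2{Sign changes}
For $x$ with no zero coordinate, let $N(x)$ be the number of sign changes in $x_1,\dots,x_{2k+1}$. Then $N\equiv k\pmod2$. Call a vector \emph{regular} if $N$ takes only one value near it. Let $x$ be a nonzero solution with $x_i(t_0)=0$, and let $x_j(t_0)$ be the next nonzero coordinate. Then $x_i(t)\sim C(t-t_0)^{j-i}x_j(t_0)$ with $C>0$. So among the values of $N$ near $x(t_0)$, $N(x(t))$ is the largest just before $t_0$ and the smallest just after. Hence $N(x(t))$ is nonincreasing and drops exactly at the nonregular times, as in \cite{MS}. Write $N_\pm(x)$ for its limits at $\pm\infty$.

If $t_j\to\infty$, every limit of $x(t_j)/|x(t_j)|$ is regular and has $N=N_+(x)$. Indeed, the normalized translates converge along a subsequence to a solution of a limit system on which $N$ cannot drop. We deduce that, for nonzero solutions $x,v$,
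\begin{equation}\label{dom}
|x(t_j)|\le C|v(t_j)|\ \text{ along some }t_j\to\infty\quad\Longrightarrow\quad N_+(x)\ge N_+(v).
\end{equation}
To see this, let $(x(t_j),v(t_j))/|v(t_j)|\to(\bar x,\bar v)$. Changing the sign of $v$ if necessary, we have $\bar x+s\bar v\ne0$ for all $s>0$. These vectors are regular, so $N_+(x+sv)=N(\bar x+s\bar v)=N(\bar v)=N_+(v)$. Evaluating $N$ at one large time shows that $N_+(x+sv)\le N_+(x)$ for small $s$. This proves \eqref{dom}.

The solutions with $x_1(T)=\dots=x_{k-1}(T)=0$ form a space of dimension $k+1$. Just before $T$ they have $N\ge k-1$, so by parity $N\ge k$ for $t<T$. Letting $T\to\infty$, we obtain a space of dimension $k+1$ whose nonzero elements have $N_+\ge k$. The conserved symplectic form cannot vanish on this space. So the space contains a solution that does not tend to $0$ at $+\infty$. By \eqref{dom}, every nonzero bounded solution has $N_+\ge k$.

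The reversal $x_i(t)\mapsto(-1)^{i-1}x_i(-t)$ replaces $N$ by $2k-N$ and gives the corresponding statements at $-\infty$. Let $\mathcal Z$ consist of $0$ and the solutions with $N_+\ge k\ge N_-$, that is, with $N\equiv k$. By \eqref{dom}, $\mathcal Z$ is a linear space, and it contains all bounded solutions. Its nonzero elements are regular at all times, so $(x_1,x_2)$ never vanishes. Therefore
\begin{equation}\label{Z}
\dim\mathcal Z\le2,\qquad\text{and}\qquad w(t_0)=w'(t_0)=0\ \Longrightarrow\ x\equiv0\quad\text{for }x\in\mathcal Z.
\end{equation}

\step3{Periodicity and part (a)}
Let $U\in\cM$ be periodic or constant. Let $E$ be the space of solutions of the linearized system that belong to Floquet multipliers of modulus one. It is a symplectic subspace, and it contains $U'$ or $\cos\xi_*t$, so $\dim E\ge2$. A nonzero $x\in E$ satisfies $|x(t)|\simeq|t|^d$ at infinity for some $d\ge0$. So its normalized translates have bounded limits, and $N_\pm(x)=k$. By \eqref{Z}, $E=\mathcal Z$ and $\dim E=2$. For small $\gamma$, $E$ is identified with $\cN_U$. Up to sign, $H'(U)$ is the symplectic pairing with the Hamiltonian vector field, so (a) holds at $U$.

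If $U_j\ne\widetilde U_j$ converge to this $U$, their differences have $N\equiv k$. After normalization at $t=0$, they therefore converge along a subsequence to a nonzero element of $\mathcal Z=E$. This is the convergence statement in (b).

Now let $U\in\cM$ be arbitrary. By \eqref{Z}, applied to $U$ and its reflection, $U$ is even about each critical point. So $U$ is periodic if it has two critical points. Otherwise it is eventually monotone and tends to $U_c$. The normalized translates of $U-U_c$ then converge to a nonzero sinusoid, which contradicts monotonicity. Hence every $U\in\cM$ is periodic or constant.

\step4{The growth bound in (b)}
For large $j$, the function $U_j$ has two critical points in a fixed interval. For $U\ne U_c$ this holds because the zeros of $U'$ are simple, by \eqref{Z}. For $U=U_c$ it follows from the convergence to a sinusoid. So the $U_j$ have bounded periods, and their orbits converge to the orbit of $U$.

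Use the Euclidean norm in the Hamiltonian variables. Choose $\ell$ with $|x(t\pm\ell)|\le\frac12e^{\gamma\ell}|x(t)|$ for all $x\in E$ and all $t$. Let $x^j$ be the difference of the solutions $U_j$ and $\widetilde U_j$. The convergence statement, applied to translates, gives $\varepsilon>0$ such that for large $j$
\[
|x^j(t)|\le\varepsilon\quad\Longrightarrow\quad|x^j(t\pm\ell)|\le e^{\gamma\ell}|x^j(t)|.
\]
The $x^j$ are uniformly bounded. Iteration and Gronwall's inequality therefore give $|x^j(t)|\le Ce^{\gamma|t|}|x^j(0)|$.

\step5{The case $\alpha=2$, $n\ge3$}
Here $AV=\mu U^p$, so $(A+\mu U^{p-1})(U-V)=0$ and $U=V$. Likewise, if $\cL_Uw=0$ and $w\in\cX^2_\gamma$ with $\gamma<\beta$, the maximum principle gives $w=pK*(U^{p-1}w)$. So \eqref{E} and its linearization reduce to the Yamabe ODE $AU=\mu U^p$ and its linearization. By \eqref{Upm},
\[
H(U)=\frac{p+1}p\Bigl(\frac12U'^2-\frac{\beta^2}2U^2+\frac\mu{p+1}U^{p+1}\Bigr).
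\]
The solutions with $H<0$ are constant or periodic, and their Jacobi fields grow at most linearly. This gives (a) and the convergence in (b). Step~4 applies with $x=(w,w')$. \qed

\section{Classification of singular solutions}\label{sec:class}

\subsection{Existence and continuation}
\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(i)}]
Since $H^1(\R/T\mathbb Z)$ embeds compactly in the continuous functions, the quotient
\[
\int_0^T(U'^2+\beta^2U^2)\Big/\Bigl(\int_0^T(K*|U|^p)|U|^p\Bigr)^{1/p}
\]
has a nonnegative minimizer. A multiple of it solves \eqref{E}, is positive by \eqref{Upm}, and hence lies in $\cM$. The second variation at $U_c$ in the direction $\cos(2\pi t/T)$ is a positive multiple of $\Sigma(2\pi/T)$. This is negative for $T>2\pi/\xi_*$, so the minimizer is not constant.
\end{proof}

A fixed test function shows that these solutions satisfy $\int_0^TU^2\le C$ as $T\to\infty$. Hence $\min U\to0$, and by Proposition~\ref{prop:M}
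\begin{equation}\label{supH}
\sup_\cM H=0.
\end{equation}

\begin{lemma}\label{lem:cont}
Let $U$ be a nondegenerate periodic solution. For $h$ near $H(U)$ there are periodic solutions $U^{(h)}\in\cM$ with $H(U^{(h)})=h$, and $U^{(h)}\to U$ as $h\to H(U)$.
\end{lemma}

\begin{proof}
Translate so that $U'(0)\ne0$. For $Y\in C^2(\R/\mathbb Z)$, $T>0$ and $\varsigma\in\R$, let $\widetilde U=Y(\cdot/T)$ and consider the $C^1$ map
\[
(Y,T,\varsigma)\longmapsto\bigl((\cF(\widetilde U)+\varsigma\widetilde U')(T\,\cdot),\ H(\widetilde U),\ Y(0)\bigr)\in C(\R/\mathbb Z)\times\R^2.
\]
Its derivative at the point given by $U$ and $\varsigma=0$ is Fredholm of index zero. By \eqref{dH}, $\int_0^T\widetilde U'\cF(\widetilde U)=0$ identically. So $\varsigma=0$ at every nearby zero of the first component, and $\dot\varsigma=0$ for every element $(\dot Y,\dot T,\dot\varsigma)$ of the kernel. For such an element, $w=\dot Y(t/T)-(\dot T/T)\,tU'$ grows at most linearly and satisfies $\cL_Uw=0$, $H'(U)w=0$ and $w(0)=0$. Nondegeneracy gives $w=0$, hence $\dot T=0$ and $\dot Y=0$. The inverse function theorem now applies.
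\end{proof}

\subsection{The full family}\label{ss:class}
\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(ii)}]
We follow the scheme of \cite{JLX}, with Proposition~\ref{prop:key} as the linear input. Its growth bound justifies every passage to the limit in $H$ below.

\step1{$U_c$ is a strict local minimum of $H$ on $\cM$}
The space $\cN_{U_c}$ is spanned by $\cos\xi_*t$ and $\sin\xi_*t$. Let $U_j\to U_c$ with $U_j\ne U_c$. Along a subsequence, $(U_j-U_c)/\varepsilon_j\to\cos(\xi_*t+\varphi)$ for suitable $\varepsilon_j>0$. By \eqref{Hexp} and \eqref{Q}, $H(U_j)-H_c=\varepsilon_j^2(Q_*+o(1))>0$.

\step2{Local uniqueness}
Let $U_j,\widetilde U_j\to U\ne U_c$ with $H(U_j)=H(\widetilde U_j)$. Choose $t_0$ with $U'(t_0)\ne0$, and translate $\widetilde U_j$ by $o(1)$ so that $\widetilde U_j(t_0)=U_j(t_0)$. Then $U_j=\widetilde U_j$ for large $j$. Otherwise Proposition~\ref{prop:key}(b) would give a nonzero $w\in\cN_U$ with $H'(U)w=0$ and $w(t_0)=0$, contrary to (a).

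\step3{Periodicity}
Let $U\ne U_c$, and let $\sT_{t_j}U\to\widetilde U$ with $t_j\to\infty$. Then $H(\widetilde U)=H(U)$, so $\widetilde U\ne U_c$ by Step~1. By Step~2, $\sT_{t_j}U=\sT_{s_j}\widetilde U$ for large $j$, with $s_j\to0$. Hence $U$ is periodic. It is nondegenerate by Proposition~\ref{prop:key}(a).

\step4{Counting orbits}
By Proposition~\ref{prop:M} and Steps~1--2, each level contains finitely many orbits. By Lemma~\ref{lem:cont}, Step~2 and compactness, their number is locally constant on $(-\infty,0)\setminus\{H_c\}$. Since $H$ is bounded on $\cM$, this number is zero below $H_c$. Lemma~\ref{lem:cont} then excludes nonconstant solutions on the level $H_c$. By \eqref{supH}, the number is at least one on $(H_c,0)$.

Suppose that it is at least two. Take $U_j,\widetilde U_j$ on different orbits of a level $h_j\downarrow H_c$, both maximal at $t=0$. By compactness both tend to $U_c$. Apply Proposition~\ref{prop:key}(b) to the three pairs formed from $U_j$, $\widetilde U_j$ and $U_c$. We get $a_j,\tilde a_j>0$ and $\varepsilon_j\ne0$ such that $(U_j-U_c)/a_j$, $(\widetilde U_j-U_c)/\tilde a_j$ and $(U_j-\widetilde U_j)/\varepsilon_j$ all tend to $\cos\xi_*t$. By \eqref{Hexp} and \eqref{Q},
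\[
0=H(U_j)-H(\widetilde U_j)=\varepsilon_j(a_j+\tilde a_j)(Q_*+o(1)),
\]
which is impossible.
\end{proof}

\subsection{Solutions of small energy}
Here $0<\alpha<n$ is arbitrary. We use the nondegeneracy of the bubble (compare \cite{LLTX}) in the form
\begin{equation}\label{nondeg}
\cL_{U_b}w=0,\quad|w|\le CU_b\qquad\Longrightarrow\qquad w\in\R U_b'.
\end{equation}
To check it, regard $\phi=w/U_b$ as a bounded zonal function on $\mathbb S^n$. Then $\phi=\mathcal I_2((p-1)\phi+p\,\mathcal I_\alpha\phi)$, where $\mathcal I_\alpha$ is the Riesz operator of order $\alpha$ on $\mathbb S^n$, normalized by $\mathcal I_\alpha1=1$. By the Funk--Hecke formula, the right side multiplies harmonics of degree $l$ by
\[
\frac{(\beta)_l}{(\beta+2)_l}\Bigl(p-1+p\frac{(\lambda)_l}{(\nu)_l}\Bigr).
\]
This is strictly decreasing in $l$ and equals $1$ at $l=1$, which proves \eqref{nondeg}.

\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(iii)}]
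We consider sequences of solutions with energy $h\uparrow0$, and $o(1)$ refers to this limit.

\step1{Shape}
By Proposition~\ref{prop:M}, every limit of translates is $0$ or a translate of $U_b$. Call a local maximum with $U>\frac12$ a \emph{peak}. The distances between peaks tend to infinity. For fixed $\varepsilon'>0$, the set $\{U\ge\varepsilon'\}$ stays within bounded distance of the peaks.

Choose $\beta'<\beta$ with $p\beta'>\lambda$ and $\lambda+(p-1)\beta'>\beta$. By Lemma~\ref{lem:small}, $U''\ge\beta'^2U$ on $\{U\le\varepsilon'\}$ for some $\varepsilon'>0$. Since $U\in\cM$, this set contains no half-line. So the peaks form an increasing sequence $(t_i)_{i\in\mathbb Z}$. Let $d(t)$ be the distance from $t$ to the nearest peak. Comparison gives $U\le Ce^{-\beta'd}$. Inserting this into $V=K*U^p$ and then into \eqref{Upm}, and using $|U'|\le\beta U$ for the lower bound, we get
\begin{equation}\label{shape}
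U\simeq e^{-\beta d},\qquad V\le Ce^{-\lambda d},\qquad AU\le Ce^{-(\beta+2)d}.
\end{equation}
Dominated convergence in \eqref{Upm} now gives $U=(1+o(1))\sum_iU_b(\cdot-t_i)$ uniformly on $\R$.

\step2{Spacing}
Let $\ell_i=t_{i+1}-t_i$. We evaluate $H=-\frac12U_+U_-+\frac\mu p\cB(U^p,U^p)$ at the midpoint of $[t_i,t_{i+1}]$. By \eqref{Upm}, \eqref{shape} and dominated convergence,
\[
U_\pm=e^{-\beta\ell_i/2}\Bigl(\int e^{-\beta s}AU_b\ud s+o(1)\Bigr)
\]
there. In $\cB$, the term $VU^p$ is $O(e^{-n\ell_i/2})$, and the region $s'-s\le1$ contributes $O(e^{-\nu\ell_i})$. Since $K'(s)\sim-\lambda c_0e^{-\lambda s}$, the rest equals $-\lambda c_0e^{-\lambda\ell_i}(\int e^{-\lambda s}U_b^p\ud s+o(1))^2$. Hence, with constants $C_1,C_2>0$,
\begin{equation}\label{spacing}
-h=(1+o(1))\bigl(C_1e^{-\beta\ell_i}+C_2e^{-\lambda\ell_i}\bigr).
\end{equation}
So $\ell_i=\ell+o(1)$ uniformly in $i$, where $\ell$ depends only on $h$.

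\step3{The linear equation}
Let $U_0,U_1$ have energy $h$ and a peak at $t_0=0$. Let $t_i$ and $d$ refer to $U_0$. Suppose that
\[
\cL w=0,\qquad|w|\le C2^{|t|/\ell}U_0,\qquad\int_0^1H'(\sT_tU_s)\sT_tw\ud s=0\quad\text{for all }t.
\]
We claim that, along a subsequence, there is $c\in\R$ such that $\sT_{t_i}w\to cU_b'$ in $C^1_\loc$ for every $i$. We also claim that $w=o(U_0)$ uniformly on $[-2\ell,2\ell]$ if $c=0$.

By Step~2, the $i$-th peaks of $U_0$ and $U_1$ differ by $o(1)|i|$. So \eqref{shape} gives
\[
|bw|\le C3^{|t|/\ell}e^{-\nu d},\qquad|Aw|\le C4^{|t|/\ell}e^{-(\beta+2)d}.
\]
By \eqref{nondeg}, $\sT_{t_i}w\to c_iU_b'$ along a subsequence. Repeat the computation of Step~2 for the linearized energy, using $\int e^{\mp\kappa s}F'=\pm\kappa\int e^{\mp\kappa s}F$ with $(\kappa,F)=(\beta,AU_b)$ and $(\lambda,U_b^p)$. The result is
\[
0=(c_{i+1}-c_i+o(1))\bigl(\beta C_1e^{-\beta\ell}+\lambda C_2e^{-\lambda\ell}\bigr).
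\]
Hence all $c_i$ are equal. If they vanish, dominated convergence in $w=\frac1{2\beta}e^{-\beta|\cdot|}*Aw$ gives the second claim.

\step4{Uniqueness}
Let $U_0,U_1$ have energy $h$, with peaks $t_i^0,t_j^1$ and spacings $\ell_i^0,\ell_j^1$. Set
\[
D=\sup_{i,j}\Bigl(|\ell_i^0-\ell_j^1|+\sup_{|t|\le\ell}\bigl|\log U_0(t_i^0+t)-\log U_1(t_j^1+t)\bigr|\Bigr).
\]
By Steps~1--2, $D=o(1)$. Suppose that $D>0$ along a sequence. Translate and relabel so that $t_0^0=t_0^1=0$ and the pair $(0,0)$ contributes at least $D/2$. Then $|t_i^0-t_i^1|\le|i|D$, so $|\log(U_1/U_0)|\le CD(1+|t|/\ell)$. Step~3 thus applies to $w=(U_1-U_0)/D$, and $w'(0)=0$ forces $c=0$. So the logarithmic term for the pair $(0,0)$ is $o(D)$. Also $U_0'(t_1^1)=-Dw'(t_1^1)=o(D)$ and $U_b''(0)\ne0$, so $|\ell_0^0-\ell_0^1|=o(D)$. This is a contradiction.

Hence $D=0$ for $h$ near $0$. So the level $h$ contains at most one orbit, and taking $U_1=U_0$ shows that it is periodic.

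\step5{Nondegeneracy}
We may now take $\ell$ to be the period of $U$, with a peak at $0$. Suppose that $U$ is degenerate along a sequence. After subtracting a multiple of $U'$, we find $w\ne0$ with $\cL_Uw=0$, $H'(U)w=0$, $w'(0)=0$ and $w=o(2^{|t|/\ell})$ as $|t|\to\infty$. Let $m_i=\sup_{|t-i\ell|\le\ell}|w|/U$, and let $i_0$ maximize $2^{-|i|}m_i$. By \eqref{dHlin}, Step~3 applies to $\sT_{i_0\ell}w/m_{i_0}$. If $i_0$ stays bounded, then $w'(0)=0$ gives $c=0$. If $i_0\to\pm\infty$, then $m_{i_0\mp l}\le2^{-l}m_{i_0}$ for each fixed $l$, and again $c=0$. In both cases Step~3 contradicts the normalization.

So for some $h_0>0$, all solutions with energy in $(-h_0,0)$ are nondegenerate. The set of attained levels in $(-h_0,0)$ is open by Lemma~\ref{lem:cont}, closed by Proposition~\ref{prop:M}, and nonempty by \eqref{supH}. This completes the proof.
\end{proof}

\section{Convergence to a Delaunay solution}\label{sec:conv}

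\begin{proof}[Proof of Theorem~\ref{thm3}]
By Theorem~\ref{thm1} and its proof, $P(u)\in H(\cM)$. By Section~\ref{sec:class}, the level $\{H=P(u)\}$ is the orbit of one solution $U$. Either $U$ is nondegenerate with some period $T$, or \eqref{A} holds and $U=U_c$. In the second case put $T=1$.

Let $Y$ be the mean from Section~\ref{sec:dich}. Modify it on a left half-line so that $Y,1/Y,Y',Y''$ are bounded on $\R$. By \eqref{avg} and \eqref{dH}, with $\varepsilon_0=\frac12\min\{1,\lambda\}$,
\begin{equation}\label{err}
|\cF(Y)(t)|+|H(\sT_tY)-H(U)|\le Ce^{-\varepsilon_0t}\qquad\text{for }t\ge0.
\end{equation}
Here we used that every limit of $\sT_tY$ as $t\to\infty$ lies in $\cM$ and has energy $P(u)$.

For $j\in\mathbb Z$ let $I_j=[jT,(j+2)T]$, and let $d_j=\min_s\|Y-\sT_sU\|_{L^\infty(I_j)}$ be attained at $s_j$. The sequence $d_j$ is bounded, and $d_j\to0$ as $j\to+\infty$. Consecutive intervals overlap in a full period, so
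\begin{equation}\label{phase}
\|\sT_{s_{j+1}}U-\sT_{s_j}U\|_{L^\infty(\R)}\le d_j+d_{j+1}.
\end{equation}

Fix $\varepsilon\in(0,\varepsilon_0/2)$ smaller than the exponent in the definition of nondegeneracy, or smaller than $\gamma$ if $U=U_c$. We claim that $d_j=O(e^{-\varepsilon Tj})$. If not, choose $l_k\to\infty$ with $d_{l_k}e^{\varepsilon Tl_k}\to\infty$, and let $j_k$ maximize $d_je^{-\varepsilon T|j-l_k|}$. Then
\[
d_{j_k}e^{\varepsilon Tj_k}\to\infty,\qquad j_k\to\infty,\qquad d_{j_k+i}\le d_{j_k}e^{\varepsilon T|i|}\quad\text{for all }i\in\mathbb Z.
\]
By \eqref{phase}, the functions $w_k=\sT_{j_kT}(Y-\sT_{s_{j_k}}U)/d_{j_k}$ satisfy $|w_k|\le Ce^{\varepsilon|t|}$. Near $t=j_kT$, the errors in \eqref{err} are $o(d_{j_k}^2)$. Along a subsequence, $\sT_{s_{j_k}}U$ converges to a translate $\widetilde U$ of $U$, and $w_k$ converges in $C^1_\loc$ to a nonzero solution $w$ of $\cL_{\widetilde U}w=0$.

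If $U=U_c$, then $w$ is a sinusoid of frequency $\xi_*$. But \eqref{Hexp} and \eqref{err} give $Q(w)=0$, contrary to \eqref{Q}. If $U\ne U_c$, then \eqref{err} gives $H'(\widetilde U)w=0$, so $w=c\widetilde U'$. Replacing $s_{j_k}$ by $s_{j_k}+cd_{j_k}$ then makes the distance on $I_{j_k}$ equal to $o(d_{j_k})$, contrary to the definition of $d_{j_k}$. The claim follows.

By \eqref{phase}, $\sT_{s_j}U$ converges uniformly to a translate $U_\infty$ of $U$, and $|Y-U_\infty|\le Ce^{-\varepsilon t}$. Since $W=Y(1+O(e^{-t}))$ and $\inf U_\infty>0$, the theorem holds with the profile $U_\infty$.
\end{proof}

\end{document}
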